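\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sph}{S^{n-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\tC}{\widetilde C}
\newcommand{\tS}{\widetilde{Sq}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vr}{vrad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\title{How Many More Nonnegative Polynomials than Sums of Squares Are There?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the volumes of the natural compact bases of the cones of
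nonnegative forms and of sums of squares. Blekherman showed that, for fixed
degree $2k\ge4$ and $n$ variables, their volume radii differ by a factor of
order $n^{(k-1)/2}$. We prove that this factor is $(c_k+o(1))n^{(k-1)/2}$ and
compute $c_k$ for every $k$. For quartics $c_2\approx0.131$. We also determine
both volume radii up to absolute constant factors, simultaneously for all $n$
and $k$.
\end{abstract}

\section{Introduction}

Write $P_{n,2k}$ for the space of real forms of degree $2k$ in $n$ variables.
By a theorem of Hilbert \cite{H}, all nonnegative forms in $P_{n,2k}$ are sums
of squares exactly when $n\le2$, $k=1$ or $(n,k)=(3,2)$. Blekherman \cite{B1}
used volume to measure the failure in the other cases. He proved that for fixed
$k$ the volume radii of the bases of the two cones differ by a factor of at
least $c(k)n^{(k-1)/2}$, and in \cite{B2} he showed that this power of $n$ is
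correct. The dependence on $k$ of the lower bound for nonnegative forms was
improved in \cite{BB}, and the method was extended to multihomogeneous forms in
\cite{Er,KMSZ}.

The upper and lower bounds of \cite{B2} differ by a factor that grows faster
than exponentially in $k$. So the following question is left open:
\begin{center}
Exactly how many more nonnegative polynomials\\
are there than sums of squares?
\end{center}

We answer it asymptotically for each fixed degree, by finding the optimal
constant in Blekherman's theorem. For unrestricted $n$ and $k$ we answer it up
to an absolute factor in the volume radius.

The main work concerns sums of squares. Their cone is a projection of the
semidefinite cone onto a specific subspace of proportional dimension. We write
the volume as a log-concave matrix integral and show that the subspace is
asymptotically free from the Hessian of the potential. This leaves a
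one-dimensional equilibrium problem, which can be solved explicitly. The use of
concentration and integration by parts for convex matrix integrals is standard,
see \cite{GM}. Freeness caused by tensor structure appears in \cite{CC,MP,NP}.
In our setting it has to be derived from $O(n)$-invariance and a Poincar\'e
inequality alone.

\section{Main Theorems}

Our notation follows \cite{B1}. Let $\sigma$ be the uniform probability measure
on $\sph$, and give $P_{n,2k}$ the inner product of $L^2(\sigma)$. Let $M$ be
the subspace of forms of mean zero, with dimension $D_M$, unit ball $B_M$ and
unit sphere $S_M$. With $r^2=x_1^2+\dots+x_n^2$, put
\[
\tC=\{f\in M\mid f+r^{2k}\ge0\},\qquad
\tS=\{f\in M\mid f+r^{2k}\text{ is a sum of squares}\}.
\]
The volume radius of $K\subset M$ is $\vr K=(\Vol K/\Vol B_M)^{1/D_M}$, and
likewise in any other Euclidean space.

\begin{theorem}\label{pos}
Fix $k\ge2$. Let $z>0$ solve $\frac{1+z}{z^2}\log(1+z)-\frac1z=\frac1{2k}$, and
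put $E_k=(2k+z)/\sqrt{2k(1+z)}$. Then, as $n\to\infty$,
\[
\vr\tC=(E_k^{-1}+o(1))\,n^{-1/2}.
\]
\end{theorem}

For sums of squares let $\alpha=2/\binom{2k}{k}$. For $0<\omega<\pi$ put
\begin{equation}\label{param}
a=\sin\omega-\omega\cos\omega,\quad b=\omega-\sin\omega\cos\omega,\quad
R=\frac{4a}{b},\quad s=\frac{aR}{\pi},
\end{equation}
and choose $\omega$ so that
\begin{equation}\label{omega}
s+R\cos\omega-\frac{R\sin^3\omega}{3b}=\alpha .
\end{equation}
The left side tends to $1$ as $\omega\to0$ and to $0$ as $\omega\to\pi$, so a
solution exists for $k\ge2$. Any solution may be used. Define $Q_k$ by
\begin{equation}\label{Q}
\alpha\log Q_k=\log\frac R2+\frac{1-\alpha}2\log\frac{1-\alpha}{s}
-\frac{R\sin^3\omega}{12b}.
\end{equation}
Our principal result is the following.

\begin{theorem}\label{sos}
Fix $k\ge2$. Then, as $n\to\infty$,
\[
\vr\tS=(Q_k+o(1))\sqrt{\frac{(2k)!}{k!}}\;n^{-k/2}.
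\]
\end{theorem}

\begin{cor}\label{ratio}
For every $k\ge2$,
\[
\lim_{n\to\infty}n^{-(k-1)/2}\Bigl(\frac{\Vol\tC}{\Vol\tS}\Bigr)^{1/D_M}
=c_k:=\frac1{E_kQ_k}\sqrt{\frac{k!}{(2k)!}}.
\]
\end{cor}

For quartics $E_2\approx1.794$, $\omega\approx1.451$ and $Q_2\approx1.231$, so
$c_2\approx0.131$. The constant of \cite{B1} is about $10^{-5}$.

To treat all degrees, let $\cH_j$ be the space of harmonic forms of degree $j$
and let $d_j=\dim\cH_j$. The reproducing kernel of $P_{n,j}$ on the sphere is
$K_j(\ip xy)$, where $K_j=C_j^{(n/2)}$ is a Gegenbauer polynomial ($K_j=0$ for
$j<0$). Put $Z_j=(K_j-K_{j-2})/d_j$ and
\[
\lambda_j=\int_{\sph}(Z_{2j}Z_kK_k)(x_1)\,d\sigma,\qquad
\Lambda_{n,k}=\prod_{j=1}^k\lambda_j^{\,d_{2j}/(2D_M)}.
\]

\begin{theorem}\label{all}
For all $n\ge3$ and $k\ge1$, up to absolute constant factors,
\[
\vr\tC\asymp\frac1{\sqrt{n\log(1+\min(n,k))}},\qquad
\vr\tS\asymp\Lambda_{n,k}.
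\]
\end{theorem}

We end this section with some tools. Implied constants are absolute in Sections
\ref{posall} and \ref{sosall}; elsewhere $k\ge2$ is fixed and they may depend
on it. Let $K\subset M$ be an $O(n)$-invariant convex body, with gauge
$\|\cdot\|_K$. Its centroid is $0$, so the inequalities of Jensen,
Blaschke--Santal\'o and Rogers--Shephard \cite{AGM} give
\begin{equation}\label{convex}
\begin{gathered}
\vr K\ge\bigl(\E_{f\in S_M}\|f\|_K\bigr)^{-1},\qquad \vr K\cdot\vr K^\circ\le1,\\
\vr\conv(K\cup-K)\le4\vr K.
\end{gathered}
\end{equation}
By Bernstein's inequality, $f\in P_{n,2k}$ is $2k\|f\|_\infty$-Lipschitz on
$\sph$. Hence there is a net $\mathcal N\subset\sph$ such that, for all $f$,
\begin{equation}\label{net}
\|f\|_\infty\le2\max_{\mathcal N}|f|,\qquad \#\mathcal N\le O(k)^{n-1}.
\end{equation}

We identify a form with its symmetric tensor and write $|\cdot|$ for the
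Euclidean norm of a tensor. Harmonic forms are the traceless tensors, and
\[
\|h\|_2^2=\gamma_j|h|^2\quad(h\in\cH_j),\qquad
\gamma_j=\frac{j!}{n(n+2)\cdots(n+2j-2)}.
\]
Expanding $f=\sum_j r^{2k-2j}h_{2j}$ gives $|f|\lesssim n^k\|f\|_2$ on
$P_{n,2k}$. If $|f|\le1$, then
$r^{2k}+f=\ip{(I+f)x^{\otimes k}}{x^{\otimes k}}$ is a sum of squares. If
$f\in\tC$, then $\|f\|_2^2\le\|f\|_1\|f\|_\infty\le2\sqrt{D_M}\|f\|_2$. Thus
\begin{equation}\label{radii}
n^{-O(1)}B_M\subset\tS\subset\tC\subset2\sqrt{D_M}\,B_M.
\end{equation}

\begin{lemma}\label{inv}
The average over $O(n)$ of a tensor product of $2q$ unit vectors has norm at
most $(2q/n)^{q/2}$. Consequently each entry of an invariant tensor $T$ of
order $2q$ is at most $(2q/n)^{q/2}|T|$ in absolute value.
\end{lemma}
\begin{proof}
With $U$ uniform in $O(n)$, H\"older's inequality bounds the squared norm by
$\E\prod_i\ip{v_i}{Uv_i}\le\int x_1^{2q}\,d\sigma\le(2q/n)^q$.
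\end{proof}

\section{Volumes of Nonnegative Polynomials}

\subsection{Fixed degree}

Here we prove Theorem \ref{pos}. For $x\in\sph$ let $u_x\in M$ be the unit
vector with $\ip f{u_x}=f(x)/\sqrt{D_M}$ for all $f\in M$. Since
$|f|\lesssim n^k\|f\|_2$, it is the image of $x^{\otimes2k}$ under an
equivariant linear map of norm $O(1)$. Let $G$ be a standard Gaussian vector in
$M$, and put $g(x)=\ip G{u_x}$.

We use the ground state energy of the spherical spin glass
\cite[Theorem 2.12]{ABC}, \cite[Proposition 3]{CS}: if $T$ is a tensor of order
$2k$ with independent standard Gaussian entries, then
$\E\max_{\sph}\ip T{x^{\otimes2k}}=(E_k+o(1))\sqrt n$. This field and $g$ both
have variance $1$. Their components in $\cH_{2k}$ have the same law up to
scaling, with variances $\gamma_{2k}d_{2k}\to1$ and $d_{2k}/D_M\to1$. By
\eqref{net} the other components have expected supremum norm $o(\sqrt n)$.
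Therefore
\begin{equation}\label{ground}
\E\max g=(E_k+o(1))\sqrt n.
\end{equation}

The gauge of $\tC$ is $\max(-f)$, so the first inequality in \eqref{convex}
gives the lower bound in Theorem \ref{pos}. Since
$\tC^\circ=-\sqrt{D_M}\conv\{u_x\}$, the second inequality reduces the upper
bound to the next statement.

\begin{theorem}
$\vr\conv\{u_x\}\ge(E_k-o(1))\sqrt{n/D_M}$.
\end{theorem}
\begin{proof}
We map a large set into $\conv\{u_x\}$ with almost constant Jacobian. Put
$\beta=\sqrt n\log^2n$ and
\[
\Phi(G)=\beta^{-1}\log\int e^{\beta g}\,d\sigma .
\]
Then $\nabla^l\Phi$ is $\beta^{l-1}$ times the $l$-th cumulant tensor of $u_x$
under the probability measure proportional to $e^{\beta g}\sigma$. In
particular $\Phi$ is convex, $\nabla\Phi\in\conv\{u_x\}$, and the
Hilbert--Schmidt norm of $\nabla^2\Phi$ is at most $\beta$. The $l$-th cumulant
is a signed mixture, of total mass at most $l^{2l}$, of products
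$u_{x_1}\otimes\dots\otimes u_{x_l}$. As $\E\nabla^l\Phi$ is invariant, Lemma
\ref{inv} gives
\begin{equation}\label{deriv}
\|\E\nabla^l\Phi\|_2\le\beta^{l-1}\,l^{O(l)}\,n^{-kl/2}\qquad(l\ge2).
\end{equation}

Let $A=\E\nabla^2\Phi$. Integration by parts and convexity give
$\Tr A=\E\ip G{\nabla\Phi}\ge\E\Phi$. Keeping only a cap of radius $1/n$ around
a maximum of $g$, we get
\[
\Phi\ge\max g-2k\|g\|_\infty/n-O(n\log n)/\beta.
\]
So $\Tr A\ge(E_k-o(1))\sqrt n$ by \eqref{ground}. The complement of $\cH_{2k}$
in $M$ has dimension $O(n^{2k-2})$, and by \eqref{deriv} it contributes
$O(\beta/n)$ to this trace. Hence $A$ acts on the irreducible space $\cH_{2k}$
as a scalar
\[
\lambda\ge(E_k-o(1))\sqrt n/D_M .
\]

Let $\rho=1-1/\log n$ and $T_\rho F(G)=\E_{G'}F(\rho G+\sqrt{1-\rho^2}\,G')$,
where $G'$ is an independent copy of $G$. The Hermite expansion gives
\[
\E\|T_\rho\nabla^2\Phi-A\|_2^2
=\sum_{j\ge1}\frac{\rho^{2j}}{j!}\|\E\nabla^{j+2}\Phi\|_2^2
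\le n^{2-3k}\log^{O(1)}n .
\]
Here we used \eqref{deriv} for $j\le\log^3n$; the other terms sum to at most
$\rho^{2\log^3n}\beta^2$. By the min-max principle, the expected number of
eigenvalues of $T_\rho\nabla^2\Phi$ below $\rho\lambda$ is at most
\[
O(n^{2k-2})+\frac{n^{2-3k}\log^{O(1)}n}{(1-\rho)^2\lambda^2}
\le \frac{D_M\log^{O(1)}n}{n},
\]
because $k\ge2$. Let $\Omega$ be the set of $G$ for which this number is at
most $D_M/\sqrt n$ and $D_M-D_M^{2/3}\le\|G\|_2^2\le2D_M$. Its Gaussian measure
tends to $1$. Bounding the Gaussian density on $\Omega$, we get
$\vr\Omega\ge(1-o(1))\sqrt{D_M}$.

Finally put $\Psi(G)=(1-1/n)T_\rho\nabla\Phi(G)+n^{-3k-2}G$. By \eqref{radii},
$\conv\{u_x\}$ contains $B_M/(2D_M)$, so it contains $\Psi(\Omega)$. The
derivative of $\Psi$ is $(1-1/n)\rho\,T_\rho\nabla^2\Phi+n^{-3k-2}I$. It is
positive definite, so $\Psi$ is injective, and on $\Omega$ its determinant is
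at least $((1-o(1))\lambda)^{D_M}$. Thus
$\vr\Psi(\Omega)\ge(1-o(1))\lambda\sqrt{D_M}$.
\end{proof}

\subsection{Arbitrary degree}\label{posall}

We prove the first half of Theorem \ref{all}. Put $n_*=\min(n,k)$ and
$B_\infty=\tC\cap-\tC=\{f\in M\mid\|f\|_\infty\le1\}$.

For the lower bound we use Gluskin's method \cite{Gl}. Since
$D_M\ge\max(1,(k/n)^{n-1})$, we have $\#\mathcal N/D_M\le O(n_*)^{n-1}$. If
$t^2$ is a large multiple of $n\log(1+n_*)$, then \v Sid\'ak's inequality gives
\[
\mathbb P\bigl(\max_{\mathcal N}|g|\le t\bigr)
\ge(1-e^{-t^2/2})^{\#\mathcal N}\ge e^{-D_M}.
\]
A set of Gaussian measure at least $e^{-O(D_M)}$ has volume radius
$\gtrsim\sqrt{D_M}$. Applied to $2t\sqrt{D_M}B_\infty$, this yields
$\vr\tC\gtrsim1/t$.

If $n_*$ is bounded, the upper bound follows from the estimate
$\vr\tC\le4\sqrt{2k^2/(4k^2+n-2)}$ of \cite{B2}. So let $n_*$ be large. Put
$D'=D_M+1$, $\chi=K_{2k}/D'$ and $\xi^2=2k(2k+n)$. Then $\chi(1)=1$ and
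$p:=\chi'(1)=\xi^2/(n+1)\ge2k$. We claim that
\begin{equation}\label{geg}
|\chi(x)|\le\max(|x|^p,n^{-3})\qquad(|x|\le1).
\end{equation}
Let $\pm z_i$ be the zeros of $\chi$. To the right of all of them, Bernoulli's
inequality gives
\[
0\le\chi(x)=\prod_i\Bigl(1-\frac{1-x^2}{1-z_i^2}\Bigr)
\le\prod_ix^{2/(1-z_i^2)}=x^p.
\]
The function $y=\chi(\cos\theta)$ solves $y''+n\cot\theta\,y'+\xi^2y=0$. So
$w=-y'/y$ solves $w'=w^2-nw\cot\theta+\xi^2$ with $w(0)=0$, and it cannot reach
$\xi$ before $\theta_0=\arctan(n/2\xi)$. In particular $y>0$ on $[0,\theta_0]$.
Since $y^2+(y'/\xi)^2$ decreases on $[0,\pi/2]$, on $[\theta_0,\pi/2]$ we have
\[
y^2\le2\cos^{2p}\theta_0\le2\Bigl(1+\frac n{8p}\Bigr)^{-p}
\le2\Bigl(1+\frac n{64}\Bigr)^{-8}\le n^{-6}.
\]
This proves \eqref{geg}.

Now let $G$ be standard Gaussian in all of $P_{n,2k}$, so that $g=G/\sqrt{D'}$
has covariance $\chi(\ip xy)$. Put $t^2=\frac1{10}n\log n_*$, and let $h$ be
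the orthogonal projection of $e^{tg-t^2/2}-1-tg$ to $P_{n,2k}$. For
$f\in B_\infty$,
\begin{equation}\label{test}
t\ip fg\le\int e^{tg-t^2/2}\,d\sigma+\|h\|_2 .
\end{equation}
The integral has expectation $1$. Writing $\chi=\chi(x_1)$,
\[
\E\|h\|_2^2=D'\int\chi\,(e^{t^2\chi}-1-t^2\chi)\,d\sigma
\le t^4D'\int|\chi|^3e^{t^2|\chi|}\,d\sigma .
\]
We show that the right side is $O(1)$ by splitting the sphere into three parts.

The part where $|\chi|\le n^{-3}$ contributes $O(1)$, since $D'\int\chi^2=1$.
The part where $1-x_1^2\le\sqrt{n_*}/p$ has measure at most
$(\sqrt{n_*}/p)^{(n-1)/2}$, while
$D'\le O(1+k/n)^{n-1}\le O(p/n_*)^{(n-1)/2}$. It therefore contributes at most
$t^4e^{t^2}O(1/n_*)^{(n-1)/4}=O(1)$. On the remaining part \eqref{geg} gives
$n^{-3}<|\chi|\le|x_1|^p\le e^{-\sqrt{n_*}/2}$. If this part is nonempty, then
$k=O(\log^2n)$ and $D'\le e^{O(\log^3n)}$. On it $x_1^2\ge n^{-1/2}$ and
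$t^2|\chi|\le t^2x_1^2e^{-\sqrt{n_*}/4}\le nx_1^2/10$. The density of $x_1$ is
at most $\sqrt n\,e^{-(n-3)x_1^2/2}$, so this part also contributes $O(1)$.

By \eqref{test}, the support function of $B_\infty$ has mean $O(1/t)$ on $S_M$.
The inequalities \eqref{convex} now give
$\vr\tC\le1/\vr\tC^\circ\le4/\vr B_\infty^\circ\lesssim1/t$. \qed

\section{Volumes of Sums of Squares}

Sections \ref{gram}--\ref{cone} prove Theorem \ref{sos}, and Section
\ref{sosall} completes Theorem \ref{all}.

\subsection{Reduction to Gram matrices}\label{gram}

Let $\cS\subset(\R^n)^{\otimes2k}$ be the space of symmetric operators on
$\cH_k$. It contains $\cH_{2k}$. Put
\[
N=d_k,\qquad m=\dim\cS=N(N+1)/2,\qquad D=d_{2k},
\]
and note that $D/m\to\alpha$. Let $\tau=N^{-1}\Tr$. Volumes and balls in $\cS$
and $\cH_{2k}$ will refer to the norm $\|X\|_\tau^2=\tau(X^2)=|X|^2/N$. Let
$\Pi:\cS\to\cH_{2k}$ be the orthogonal projection. By invariance $\Pi I=0$.
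Define
\[
\cD=\{X\in\cS\mid X\succeq0,\ \tau(X)\le1\},\qquad L=\Pi\cD .
\]

If $g\in P_{n,k}$ has component $h$ in $\cH_k$, then $g^2\equiv h^2$ modulo
$r^2$, so the component of $g^2$ in $\cH_{2k}$ is $\Pi(h\otimes h)$. As $g$
runs over the unit sphere, $h$ runs over the ball $|h|^2\le1/\gamma_k$. The
projection of $\tS$ to $\cH_{2k}$ is therefore $(N\gamma_k)^{-1}L$.

The kernel of this projection has dimension $O(D/n^2)$. By \eqref{radii}, every
fiber of $\tS$ lies in a ball of radius $n^{O(1)}$, and every fiber that meets
$(1-1/n)\tS$ contains a ball of radius $n^{-O(1)}$. By Fubini's theorem,
projecting changes the volume radius by a factor $1+o(1)$. Converting between
the two norms on $\cH_{2k}$, we get
\[
\vr\tS\sim\frac{\sqrt{N\gamma_{2k}}}{N\gamma_k}\vr L
\sim\sqrt{\frac{(2k)!}{k!}}\;n^{-k/2}\vr L .
\]
So Theorem \ref{sos} is equivalent to the following.

\begin{theorem}\label{L}
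$\vr L\to Q_k$ as $n\to\infty$.
\end{theorem}

\subsection{Asymptotic freeness}

A random vector $\xi$ has \emph{Poincar\'e constant} $\theta$ if
$\operatorname{Var}F(\xi)\le\theta^2\,\E|\nabla F(\xi)|^2$ for all smooth $F$.
A smooth map multiplies $\theta$ by at most its Lipschitz constant.

\begin{lemma}\label{cum}
If a bounded centered random vector $\xi\in\R^q$ has Poincar\'e constant
$\theta$, then its cumulant tensors satisfy
$|\kappa_{j+1}|\le j!\,\theta^{j+1}\sqrt q$.
\end{lemma}
\begin{proof}
Define the Appell polynomials $w_j$, with values in symmetric tensors, by
\[
e^{\ip tx}/\E e^{\ip t\xi}=\sum_j\ip{t^{\otimes j}}{w_j(x)}/j!.
\]
Then $\E w_j(\xi)=0$ for $j\ge1$, and $\kappa_{j+1}=\E\,\xi\otimes w_j(\xi)$.
For a symmetric tensor $T$ with slices $T_i$ we have
$\partial_i\ip T{w_j}=j\ip{T_i}{w_{j-1}}$. By induction
$\E\ip T{w_j(\xi)}^2\le(j!\,\theta^j|T|)^2$. By Cauchy--Schwarz, each of the
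$q$ slices of $\kappa_{j+1}$ has norm at most $j!\,\theta^{j+1}$.
\end{proof}

By a \emph{kernel} we mean a bounded continuous symmetric function $\phi$ on
$\R^2$. For $X\in\cS$ with eigenvalues $x_i$, let $\phi[X]$ be the operator on
$\cS$ that multiplies the $(i,j)$ entry, in an eigenbasis of $X$, by
$\phi(x_i,x_j)$. Write $\partial u(x,y)=(u(x)-u(y))/(x-y)$. The derivative of
the matrix function $X\mapsto u(X)$ is $\partial u[X]$.

\begin{theorem}\label{free}
Along a sequence $n\to\infty$, let $X$ be a random element of $\cS$ with
$O(n)$-invariant law and Poincar\'e constant $O(N^{-1/2})$ for the norm
$|\cdot|$. Suppose that $\|X\|_{op}=O(1)$ with probability tending to $1$, and
that the mean spectral distribution of $X$ tends to $\nu$. Let $\varrho$ be a
kernel with $\inf\varrho>0$, and let $J$ be the inverse of $\Pi\varrho[X]\Pi$
on $\cH_{2k}$, extended by zero. Then for every kernel $\phi$,
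\[
\frac1m\,\E\Tr(\phi[X]J)\to\iint\frac{\phi}{\varrho+s}\,d\nu\,d\nu,
\]
where $s>0$ is determined by
$\iint\frac{\varrho}{\varrho+s}\,d\nu\,d\nu=\alpha$.
\end{theorem}
\begin{proof}
By the Poincar\'e inequality the spectral distribution tends to $\nu$ in
probability, so $m^{-1}\E\Tr\phi[X]\to\iint\phi\,d\nu\,d\nu$. The main point is
that if $\phi_1,\dots,\phi_l$ are kernels of mean zero under $\nu\otimes\nu$,
then
\begin{equation}\label{word}
\E\Tr\prod_{i=1}^l(\Pi-\alpha)\,\phi_i[X]=o(n^{2k}).
\end{equation}

\emph{Step 1: rewriting the trace.} We work on $(\R^n)^{\otimes2k}$, extending
$\Pi-\alpha$ by zero. All factors below have bounded operator norm, so we may
change any of them by an operator of norm $o(1)$, or by a bounded operator of
rank $o(n^{2k})$.

By approximation and linearity, we may replace each $\phi_i[X]$ by
$u(X)\otimes v(X)$, $u(X)\otimes I$ or $I\otimes v(X)$. Here $u,v$ are smooth,
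bounded, Lipschitz and of $\nu$-mean zero, $u(X)$ and $v(X)$ are extended by
zero to $(\R^n)^{\otimes k}$, and $I$ is the identity of that space. Since
$\cH_k$ is irreducible, $\E u(X)$ is a scalar $o(1)$ on it. We subtract it, and
likewise for $v$. Call the resulting centered operators \emph{gates}.

Let $\Gamma\subset S_{2k}$ be the stabilizer of the partition of the $2k$
tensor positions into the first and second half. Then $\#\Gamma=\alpha\,(2k)!$.
Up to rank $O(n^{2k-2})$, $\Pi$ is the average of all permutations of the
positions, and the projection to $\cS$ is the average over $\Gamma$. So we may
replace $\Pi-\alpha$ by $\frac1{(2k)!}\sum_{\pi\notin\Gamma}\pi$.

Expand the product and move all permutations to the left. We obtain a bounded
number of products $\pi A_p\cdots A_1$, in which the gate $A_t$ acts on a set
$S_t$ of $k$ positions. Each $\phi_i$ supplies a gate on one or both halves of
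a partition of the positions. Consecutive $\phi_i$ use different partitions, so
each half of one meets each half of the other. Consequently:
\begin{itemize}
\item[$(*)$] if $t<t'$ and $S_t=S_{t'}$, then $S_{t''}$ meets $S_t$ for some
$t<t''<t'$.
\end{itemize}

Between all factors insert the projection onto the basis tensors with $2k$
distinct indices, which has corank $O(n^{2k-1})$. The trace becomes
\[
\sum\ \prod_{t=1}^pA_t\bigl(i^t|_{S_t},\,i^{t-1}|_{S_t}\bigr).
\]
The sum is over tuples $i^0,\dots,i^p\in\{1,\dots,n\}^{2k}$, each with distinct
entries, such that $i^t=i^{t-1}$ outside $S_t$ and $i^p$ is a prescribed
permutation of $i^0$. Call the entries of $i^{t-1}|_{S_t}$ the \emph{inputs} of
gate $t$, and those of $i^t|_{S_t}$ its \emph{outputs}.

\emph{Step 2: counting.} Write the expectation of each product as a sum, over
partitions of the gates into blocks, of products of joint cumulants. The gates
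are centered, so no block is a singleton. Together the gates have $O(n^{2k})$
entries and Poincar\'e constant $O(n^{-k/2})$. By Lemma \ref{cum}, the joint
cumulant of $j$ gates has norm $O(n^{k-jk/2})$. It is an invariant tensor of
order $2kj$, so by Lemma \ref{inv} its entries are $O(n^{-k(j-1)})$. By
invariance under sign changes, an entry vanishes unless each value occurs an
even number of times among the inputs and outputs of the block.

Fix a partition with $q$ blocks. Each of its terms is $O(n^{-k(p-q)})$. To
prove \eqref{word} it suffices to show that a nonzero term involves fewer than
$2k+k(p-q)$ distinct values. Call an output of gate $t$ \emph{new} if it does
not occur in $i^0,\dots,i^{t-1}$. The last gate of a block has no new output,
since that value would occur only once in the block. So there are at most
$2k+k(p-q)$ values, with equality only if all outputs of all the other gates
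are new.

Suppose equality holds, and let $t_1<\dots<t_j$ be the block that ends first.
All outputs of gates before $t_j$ are new. Hence the inputs of the gates
$1,\dots,t_j$ are all distinct, and an input of gate $t$ is not an output of a
gate $t'$ with $t\le t'<t_j$. The $k$ inputs of $t_1$ must occur again in the
block, so they are exactly the outputs of $t_j$. The inputs of $t_2$ must also
occur again, and the only remaining possibility is that they are the outputs of
$t_1$. Then $S_{t_1}=S_{t_2}$, and no gate in between touches these positions.
This contradicts $(*)$ and proves \eqref{word}.

\emph{Step 3: inversion.} By \eqref{word}, cyclicity of the trace and induction
on the length of a word, the mixed moments of $\Pi$ and the $\phi[X]$ under
$m^{-1}\E\Tr$ converge. The limits are the moments, in a tracial
$C^*$-probability space with trace $\varphi$, of a projection $e$ with
$\varphi(e)=\alpha$ that is free from the algebra of kernels. Approximating
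$1/x$ uniformly by polynomials, we get
\[
m^{-1}\E\Tr(\phi[X]J)\to\varphi(\phi J_\infty),\qquad
J_\infty=e\,(e\varrho e+1-e)^{-1}.
\]
The value of this trace is an instance of subordination for free compressions
\cite{V}; here is a direct derivation. Put $\eta=\varrho/(\varrho+s)$ and
$T=(\varrho+s)J_\infty$. Then $e\eta T=e$ and $(1-e)(1-\eta)T=0$. Divide these
by $\alpha$ and $1-\alpha$ respectively and add:
\[
\Bigl(1+\frac{(e-\alpha)(\eta-\alpha)}{\alpha(1-\alpha)}\Bigr)T
=1+\frac{e-\alpha}{\alpha}.
\]
If $\varrho$ is close to $1$, then $\eta-\alpha$ is small, and the Neumann
series expresses $T-1$ as a sum of alternating centered words beginning with
$e-\alpha$. Freeness gives $\varphi(\psi T)=\varphi(\psi)$ for each kernel
$\psi$, that is, $\varphi(\phi J_\infty)=\varphi(\phi/(\varrho+s))$. For
general $\varrho$, both sides of this identity are real analytic along the path
$1+t(\varrho-1)$, $0\le t\le1$, so it holds at $t=1$.
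\end{proof}

\subsection{A matrix integral}

Let $V:\R\to\R\cup\{+\infty\}$ be convex, lower semicontinuous and bounded
below. For $f\in\cH_{2k}$ put
\[
W(f)=\min_{\Pi X=f}\tau(V(X)),\qquad
\cF_n(V)=\frac1m\log\Bigl[\Bigl(\frac m{2\pi}\Bigr)^{D/2}
\int_{\cH_{2k}}e^{-mW(f)}\,df\Bigr].
\]
To describe the limit of $\cF_n$ we use, for $s>0$, the Moreau envelope
\[
V_s(z)=\min_x\bigl(V(x)+(z-x)^2/2s\bigr).
\]
It is convex. Its minimizer $x(z)$ and the function $y(z)=z-x(z)=sV_s'(z)$ are
both nondecreasing. For compactly supported probability measures $\mu$ put
$\Sigma(\mu)=\iint\log|z-w|\,d\mu\,d\mu$ and
\[
I(V,s,\mu)=\Sigma(\mu)-\int V_s\,d\mu-\frac{1-\alpha}2\log s,\qquad
\cR(V)=\inf_{s>0}\sup_\mu I(V,s,\mu).
\]
For $V=x^2/2$ we have $V_s=z^2/(2+2s)$. The supremum is attained at a
semicircle law and equals $\frac12\log(1+s)-\frac34-\frac{1-\alpha}2\log s$.
Therefore
\begin{equation}\label{gauss}
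\cR_0:=\cR(x^2/2)=-\tfrac34-\tfrac\alpha2\log\alpha
-\tfrac{1-\alpha}2\log(1-\alpha).
\end{equation}

\begin{lemma}\label{saddle}
Suppose that $s$ and $\mu$ satisfy
\begin{equation}\label{SD}
\int V_s'\,g\,d\mu=\iint\partial g\,d\mu\,d\mu\ \text{ for all smooth }g,
\qquad \iint\partial y\,d\mu\,d\mu=1-\alpha .
\end{equation}
Then $\mu$ maximizes $I(V,s,\cdot)$, we have $\cR(V)=I(V,s,\mu)$, and for every
other potential $\widetilde V$,
\begin{equation}\label{subgrad}
\cR(\widetilde V)\ge\cR(V)-\int(\widetilde V-V)(x(z))\,d\mu(z).
\end{equation}
\end{lemma}
\begin{proof}
Taking $g=\varepsilon\arctan((z-z_0)/\varepsilon)$ with $\varepsilon\to0$ shows
that $\mu$ has no atoms. So every competitor is $T_*\mu$ for a bounded
nondecreasing $T$. Mollifying $T$ and using Fatou's lemma, we get
$\iint\partial T\le\int V_s'T$. Since $\log u\le u-1$ and $V_s$ is convex,
\[
\Sigma(T_*\mu)\le\Sigma(\mu)+\int V_s'(z)(T(z)-z)\,d\mu
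\le\Sigma(\mu)+\int(V_s\circ T-V_s)\,d\mu .
\]
So $\mu$ is a maximizer, and $\cR(V)\le I(V,s,\mu)$.

Next take $T=x+ty$ with $t>0$. Concavity of the logarithm gives
$\log\partial T\ge\partial y\,\log t$. Also
$\widetilde V_{t^2s}(T)\le\widetilde V(x)+y^2/2s=V_s+(\widetilde V-V)(x)$.
Hence
\[
I(\widetilde V,t^2s,T_*\mu)\ge I(V,s,\mu)-\int(\widetilde V-V)(x(z))\,d\mu
\]
for all $t$. The case $\widetilde V=V$ gives $\cR(V)=I(V,s,\mu)$, and then
\eqref{subgrad} follows.
\end{proof}

\begin{theorem}\label{limit}
If $V$ is $C^1$ and $\delta\le\partial V'\le1/\delta$ for some $\delta>0$, then
$\cF_n(V)\to\cR(V)-\cR_0$.
\end{theorem}
\begin{proof}
Both $\cF_n$ and $\cR$ are $1$-Lipschitz for the supremum norm. Convolving with
an even mollifier, we may thus assume that $V$ is smooth. Put
$\varrho=1/\partial V'$.

The minimizer $X=X(f)$ in the definition of $W$ is characterized by $\Pi X=f$
and $Y:=V'(X)\in\cH_{2k}$, and $\nabla W(f)=Y$. The map
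$Y\mapsto f=\Pi(V')^{-1}(Y)$ has the uniformly positive derivative
$\Pi\varrho[X]\Pi$, so it is a diffeomorphism of $\cH_{2k}$. With $J$ as in
Theorem \ref{free},
\[
\nabla^2W=J,\qquad dX=\varrho[X]J\,df .
\]
In particular $W$ is $\delta$-strongly convex, and $X(f)$ is equivariant and
$\delta^{-2}$-Lipschitz.

Draw $f$ from the density proportional to $e^{-mW}$. By the Bakry--\'Emery
criterion \cite{Le}, $f$, and hence $X$, satisfies the Poincar\'e inequality
and Gaussian concentration at scale $O(m^{-1/2})$ for $\|\cdot\|_\tau$. This is
scale $O(N^{-1/2})$ for $|\cdot|$. Since $\E f=0$ and $X(0)=(V')^{-1}(0)I$, all
moments of $\|X\|_\tau$ are $O(1)$. By invariance $\E X$ is a bounded scalar. A
union bound for $\ip{Xv}v$ over a $\frac14$-net of unit vectors $v$ shows that
$\|X\|_{op}=O(1)$ with probability tending to $1$. So Theorem \ref{free}
applies along any subsequence on which the mean spectral distribution
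converges. Let $\nu$ and $s$ be as in that theorem.

Put $\zeta(x)=x+sV'(x)$ and $\mu=\zeta_*\nu$. Then $\zeta$ is the inverse of
$x(z)$, and $V_s'\circ\zeta=V'$. Let $g$ be smooth with compact support and let
$\psi=g\circ\zeta$. Integration by parts for the vector field
$f\mapsto\Pi\psi(X)$ gives
\[
\E\,\tau\bigl(V'(X)\psi(X)\bigr)
=\frac1m\,\E\Tr\bigl((\varrho\,\partial\psi)[X]\,J\bigr).
\]
We have $\varrho/(\varrho+s)=1/\partial\zeta$, so in the limit
\[
\int V'\psi\,d\nu
=\iint\frac{\psi(x)-\psi(x')}{\zeta(x)-\zeta(x')}\,d\nu\,d\nu .
\]
This is the first condition in \eqref{SD}, as $\mu$ has compact support. The
second is the equation defining $s$, because $\partial y$ pulls back to
$s/(\varrho+s)$.

Apply this to $V^{(t)}=x^2/2+tu$, where $u=V-x^2/2$ and $0\le t\le1$. The
derivative $\frac d{dt}\cF_n(V^{(t)})=-\E\,\tau(u(X))$ is bounded uniformly in
$n$ and $t$. Each of its limit points has the form $-\int u\,d\nu$, and by
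\eqref{subgrad} it is a subgradient of $t\mapsto\cR(V^{(t)})$. That function is
therefore convex and Lipschitz, and
$\frac d{dt}\cF_n(V^{(t)})\to\frac d{dt}\cR(V^{(t)})$ for almost every $t$.
Since $\cF_n(x^2/2)=0$, dominated convergence finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{L}}\label{cone}

From now on $V(x)=x$ for $x\ge0$ and $V(x)=+\infty$ for $x<0$. Then $W$ is the
gauge of $L$, so $\int e^{-mW}=D!\,m^{-D}\Vol L$. By Stirling's formula,
\begin{equation}\label{stirling}
\cF_n(V)=\frac Dm\log\vr L+\frac\alpha2\log\alpha-\frac\alpha2+o(1).
\end{equation}
We first compute $\cR(V)$, and then extend Theorem \ref{limit} to this $V$.

\medskip\noindent\emph{The equilibrium problem.} Take $a,b,R,s$ from
\eqref{param} and \eqref{omega}, and put $c=s+R\cos\omega$. Let $\lambda$ be
the law of $z=c-R\cos\theta$, with $\theta$ uniform on $[0,\pi]$. We have
$x(z)=(z-s)_+$ and
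\[
U(z):=V_s(z)=z-\frac s2+\frac{(s-z)_+^2}{2s},\qquad
s-z=R(\cos\theta-\cos\omega).
\]
With $\Delta=\cos\theta-\cos\omega$, the integrals of $\Delta$,
$\Delta\cos\theta$ and $\Delta^2\cos\theta$ over $[0,\omega]$ are $a$, $b/2$
and $a-\frac13\sin^3\omega$. It follows that
\begin{gather}
\int U'\,d\lambda=0,\qquad\int(z-c)U'\,d\lambda=2,\label{ends}\\
\int U\,d\lambda=1+\frac c2,\qquad
\int U\cos\theta\,d\lambda=-\frac{2\sin^3\omega}{3b}.\label{fourier}
\end{gather}
The equations \eqref{ends} are the classical endpoint conditions for the
equilibrium measure of a convex potential \cite[Chapter IV]{ST}. Under them,
\[
d\mu(z)=\tfrac12\bigl(R^2-(z-c)^2\bigr)
\Bigl(\int\partial U'(z,w)\,d\lambda(w)\Bigr)d\lambda(z)
\]
is a probability measure, and for some constant $\ell$,
\begin{equation}\label{EL}
2\int\log|z-w|\,d\mu(w)-U(z)=\ell\qquad(|z-c|\le R).
\end{equation}
The density of $\mu$ is bounded. Differentiating \eqref{EL} and integrating
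against $g\,d\mu$ gives the first condition in \eqref{SD}, for all Lipschitz
$g$.

For $|w-c|\le R$ we have $\int\log|z-w|\,d\lambda(z)=\log(R/2)$ and
$\int\log|z-w|\cos\theta\,d\lambda(z)=(w-c)/R$. Integrate \eqref{EL} against
$d\lambda$ and against $\cos\theta\,d\lambda$. By \eqref{fourier} and
\eqref{omega},
\[
\ell=2\log\frac R2-1-\frac c2,\qquad
\int z\,d\mu=c-\frac{R\sin^3\omega}{3b}=\alpha .
\]
Note that $z=x+sU'$ and $xU'=x$. The test function $g=1$ gives
$\int U'\,d\mu=0$, so $\int x\,d\mu=\alpha$. Next $g=z$ gives
$s\int U'^2\,d\mu=1-\alpha$. Finally $g=y$ gives the second condition in
\eqref{SD}.

Since $U=x+sU'^2/2$, we have $\int U\,d\mu=(1+\alpha)/2$. By \eqref{EL},
$2\Sigma(\mu)=\ell+\int U\,d\mu$. Lemma \ref{saddle} now yields
\begin{equation}\label{value}
\cR(V)=\log\frac R2-\frac{3+c+\alpha}4-\frac{1-\alpha}2\log s .
\end{equation}

\medskip\noindent\emph{Approximation.} Theorem \ref{limit} applies to the
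envelope $V^\varepsilon=(V+\varepsilon x^2/2)_\varepsilon$, which satisfies
$V_\varepsilon\le V^\varepsilon\le V+\varepsilon x^2/2$. By \eqref{subgrad},
$\cR(V^\varepsilon)\ge\cR(V)-O(\varepsilon)$. Since
$(V^\varepsilon)_{s-\varepsilon}\ge V_s$, also
$\cR(V^\varepsilon)\le\cR(V)+O(\varepsilon)$. We claim that
\begin{equation}\label{approx}
|\cF_n(V^\varepsilon)-\cF_n(V)|\le O(\sqrt\varepsilon)+o(1).
\end{equation}
Granting this, $\cF_n(V)\to\cR(V)-\cR_0$. Then \eqref{gauss}, \eqref{stirling}
and \eqref{value} give
\[
\alpha\log\vr L\to\log\frac R2+\frac{1-\alpha}2\log\frac{1-\alpha}s
+\frac{\alpha-c}4=\alpha\log Q_k,
\]
as required. It remains to prove \eqref{approx}. Let $W^\varepsilon$ be the
function associated with $V^\varepsilon$.

For the upper bound on $\cF_n(V^\varepsilon)$, let $\gamma$ be the centered
Gaussian measure on $\cH_{2k}$ with covariance $(\varepsilon/m)I$. By the net
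argument used above, a set $\Omega=\{\|h\|_{op}\le O(\sqrt\varepsilon)\}$ has
$\gamma(\Omega)\ge\frac12$. The choice $X=h+\|h\|_{op}I$ shows that
$W=O(\sqrt\varepsilon)$ on $\Omega$. Since $V^\varepsilon\ge V_\varepsilon$ and
$\Pi$ is a contraction, for each $f$ there is $f'$ with
$W^\varepsilon(f)\ge W(f')+\|f-f'\|_\tau^2/2\varepsilon$. The set $\Omega$ is
symmetric, so $\gamma(v+\Omega)\ge\frac12e^{-m\|v\|_\tau^2/2\varepsilon}$ for
all $v$. By subadditivity of $W$,
\[
\int e^{-mW(f+h)}\,d\gamma(h)
\ge e^{-mW(f')-O(m\sqrt\varepsilon)}\,\gamma(f'-f+\Omega)
\ge\tfrac12e^{-mW^\varepsilon(f)-O(m\sqrt\varepsilon)} .
\]
Integrating over $f$ gives one half of \eqref{approx}.

For the lower bound let $B$ be the unit ball of $\cS$ and
$t=\varepsilon^{-1/4}$. A standard Gaussian vector in $\cS$ has expected
operator norm $O(\sqrt m)$, so $\cD$ has mean width $O(1)$. By Sudakov's
inequality \cite{AGM}, $\cD$ is covered by $e^{O(m/t^2)}$ balls $X+tB$ with
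$X\in\cD$. For one of them,
\[
\Vol\Pi\bigl(\cD\cap(X+tB)\bigr)\ge e^{-O(m\sqrt\varepsilon)}\Vol L .
\]
The $D$-th root of the left side is an invariant function of $X\in\cD$, and it
is concave by the Brunn--Minkowski inequality. So we may replace $X$ by its
average $\tau(X)I$ over $O(n)$. Hence $L'=\Pi(\cD\cap(t+1)B)$ satisfies the
same volume bound. On $\alpha L'$ we have
$W^\varepsilon\le\alpha+O(\sqrt\varepsilon)$, so
\[
\int e^{-mW^\varepsilon}\ge
\alpha^De^{-\alpha m-O(m\sqrt\varepsilon)}\Vol L .
\]
As $D!\,m^{-D}=\alpha^De^{-\alpha m+o(m)}$, this is the other half of
\eqref{approx}. \qed

\subsection{Arbitrary degree}\label{sosall}

We prove the second half of Theorem \ref{all}. As in \cite{B1}, let $H_f$ be
the symmetric operator on $P_{n,k}$ with $\ip{H_fg}g=\ip f{g^2}$. Put
\[
B_{sq}=\{f\in M\mid\|H_f\|_{op}\le1\}=\tS^\circ\cap-\tS^\circ .
\]
By \eqref{convex},
\begin{equation}\label{sandwich}
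\tfrac14\vr B_{sq}^\circ\le\vr\tS\le1/\vr B_{sq}.
\end{equation}
Below, polynomials in one variable are evaluated at $x_1$ and integrated
against $\sigma$. For $l\equiv i\pmod 2$, the integral $\int Z_lK_i$ is $1$ if
$l\le i$ and $0$ otherwise.

We need Dougall's formula \cite[18.18.22]{DLMF}. Put $w_i=(n/2)_i/i!$ for
$i\ge0$ and $w_i=0$ for $i<0$. If $p+q+i=2h$, then the coefficient of $K_i$ in
$K_pK_q$ is
\[
w_{h-p}\,w_{h-q}\,w_{h-i}\,\frac{(n)_h}{(n/2)_{h+1}}\cdot
\frac{(i+n/2)\,i!}{(n)_i}\ \ge0 .
\]
For $0\le j\le k$, the coefficient of $K_{2j}$ in $K_{k-2}K_k$ divided by its
coefficient in $K_k^2$ is therefore
\[
\frac{k-j}{k-j+n/2-1}\cdot\frac{j\,(j+n/2)}{(j+1)(j+n/2-1)}\cdot
\frac{k+j+n/2}{k+j+n-1}<1 .
\]
So $Z_kK_k$ is a positive combination of $K_0,K_2,\dots,K_{2k}$, and
$\lambda_0\ge\dots\ge\lambda_k>0$.

Let $l\le k$ and $l\equiv k\pmod 2$. When $f$ and $g$ run over orthonormal
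bases of $\cH_{2j}$ and $\cH_l$, viewed as functions on the sphere, the average
of $\|H_fg\|_2^2$ is $\int Z_{2j}Z_lK_k$. In particular, averaging
$\|H_fg\|_2^2$ over a basis of $\cH_k$ gives an invariant quadratic form in $f$
with eigenvalue $\lambda_j$ on $\cH_{2j}$. This form is at most $1$ on
$B_{sq}$. Hence $B_{sq}^\circ$ contains an ellipsoid of volume radius
$\Lambda_{n,k}$, and \eqref{sandwich} gives $\vr\tS\ge\Lambda_{n,k}/4$.

For the upper bound let $f\in M$ be centered Gaussian, with covariance
$\lambda_j^{-1}I$ on $\cH_{2j}$. Then $\E H_f^2$ acts on $\cH_l$ as a scalar
that is at most
\begin{align*}
v_l&=\sum_{j=0}^k\frac{d_{2j}}{\lambda_j}\int Z_{2j}Z_lK_k\\
&=\frac1{\lambda_k}\int Z_lK_kK_{2k}
-\sum_{j<k}\Bigl(\frac1{\lambda_{j+1}}-\frac1{\lambda_j}\Bigr)
\int Z_lK_kK_{2j}.
\end{align*}
In the last line the first integral equals $K_k(1)$ for every $l$, by the
reproducing property. The other integrals are nonincreasing in $l$, by
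Dougall's formula. So $v_l\le v_k=D_M+1$.

We now apply the small-ball theorem of Akbas and Sra \cite[Theorem 1.4]{AS}: a
centered Gaussian symmetric $q\times q$ matrix $A$ with $\E A^2\preceq I$
satisfies $\mathbb P(\|A\|_{op}<4)\ge e^{-cq}$, with $c$ absolute. Since
$\dim P_{n,k}\le D_M$, the form $f$ lies in $4\sqrt{D_M+1}\,B_{sq}$ with
probability at least $e^{-cD_M}$. Its density is at most
$(\Lambda_{n,k}/\sqrt{2\pi})^{D_M}$. Therefore
$\vr B_{sq}\gtrsim1/\Lambda_{n,k}$, and \eqref{sandwich} gives
$\vr\tS\lesssim\Lambda_{n,k}$. \qed

\section{Remarks}

Quadratic forms correspond to $\alpha=1$ and $\omega\to0$. In this limit
\eqref{Q} gives $e^{-1/4}$, which agrees with the known volume of the set of
density matrices \cite{ZS}.

The recent preprint \cite{AS} is used only for the upper bound on $\tS$ in
Theorem \ref{all}. Theorems \ref{pos} and \ref{sos} and Corollary \ref{ratio}
do not depend on it. When the degree grows, Theorem \ref{all} leaves an
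absolute factor undetermined, and we have not found the exact constants in that
range.

\end{document}
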